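\documentclass[11pt, a4paper]{amsart}
\usepackage[a4paper, margin=2.35cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the classification of $q$-pure $q$-weight maps]
{A short proof of the classification of $q$-pure $q$-weight maps over finite
dimensional Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$E_0$-semigroups, $CP$-flows, $q$-pure, conditionally negative maps}
\subjclass[2020]{Primary 46L55, 46L57}

\begin{document}

\begin{abstract}
A unital $q$-weight map over a Hilbert space $K$ induces a spatial
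$E_0$-semigroup. Jankowski, Markiewicz and Powers described the $q$-pure
$q$-weight maps of index zero when $K$ is finite dimensional, and proved that
each unital one is cocycle conjugate to a $q$-pure $q$-weight map of range rank
one. We give a short proof of both results. It rests on a normal form, obtained
by compactness, which holds for every non zero $q$-weight map of index zero over
$K$, and on one inequality which locates a matrix algebra in a compression of
the range.
\end{abstract}

\maketitle
\begin{center} Introduction \end{center}

Unital $*$-endomorphisms $\alpha_t$ of $B(H)$ form an $E_0$-semigroup if they
depend continuously on $t\geq 0$ and satisfy $\alpha_0=\mathrm{id}$ and
$\alpha_s\alpha_t=\alpha_{s+t}$. Two such semigroups are cocycle conjugate if
one becomes unitarily equivalent to the other after perturbation by a unitary
cocycle. Arveson's book \cite{Arv03} is the standard reference. Powers
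\cite{Pow03} showed that, up to cocycle conjugacy, every spatial $E_0$-semigroup
is the Bhat dilation \cite{Bhat} of a $CP$-flow, and that a $CP$-flow is encoded
by a $q$-weight map over a Hilbert space $K$. The semigroups of type~II$_0$ come
from $q$-weight maps of index zero. A $q$-weight map is called $q$-pure when any
two of its $q$-subordinates are comparable.

The $q$-pure maps were studied for $K=\C$ by Powers \cite{PowH}, for boundary
weight doubles by Jankowski \cite{Jan}, and in range ranks one and two by
Jankowski, Markiewicz and Powers \cite{JMP12}. In \cite{JMP19} the same three
authors settled the case of finite dimensional $K$. They proved that the range of
a $q$-pure map of index zero is a factor, described all such maps, and deduced
their main theorem: a unital $q$-pure $q$-weight map of index zero is cocycle
conjugate to one of range rank one \cite[Theorems 5.22 and 6.5--6.7]{JMP19}.
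Their paper has 105 pages, and we know of no other proof. The purpose of this
paper is to prove the same statements briefly.

Two steps account for most of the saving. The first is the factorization
$\omega=\psi^{-1}\vartheta$ with $\psi$ conditionally negative. In \cite{JMP19}
the map $\psi$ comes from a convergence theorem proved by Hilbert--Schmidt
estimates. We take any limit point instead. It turns out to be invertible,
because a map which is both completely positive and conditionally negative is
multiplication by a central element. By normalizing each central summand
separately we obtain the factorization for an arbitrary range, whereas
\cite{JMP19} requires a Choi--Effros factor. Every $q$-subordinate we need is
then given by a formula, and none has to be constructed as a weak limit.

The second step is the passage from the Choi--Effros product on the range to the
operator product, which occupies most of Section~5 of \cite{JMP19}. We write
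$\vartheta(A)=V^*AV$ and consider the matrices $X$ for which $XV$ is square
integrable. They form a left ideal. One inequality shows that the projection
determined by this ideal commutes with the range and compresses it to a matrix
algebra.

We keep several ideas of \cite{JMP19}: the form $\psi^{-1}\vartheta$ and the way
subordinates are expressed in it, the splitting of $V$ into an intertwiner and a
square integrable remainder, the comparison of subordinates by total mass, and
the corner obtained by passing from $q\times q$ to $(q+1)\times(q+1)$ matrices.
The limiting idempotents of Section~4 come from \cite{Jan,JMP12}. The commutative
model for the normal form is the theory of Markov chains with finitely many
exits \cite{Feller,Chung}. None of the results of \cite{JMP19} is assumed. Apart
from classical facts about completely positive maps, recalled in Section~3, we
use only Powers' criterion for cocycle conjugacy.

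\section{Boundary weight maps}

Throughout, $K$ is a finite dimensional Hilbert space,
$H=K\otimes L^2(0,\infty)$, $M_q=B(\C^q)$, and $\cA$ is a finite dimensional
$C^*$-algebra with unit $1$. Composition of maps is written as juxtaposition and
$\iota$ is the identity map. For maps, $\phi\geq\phi'$ means that $\phi-\phi'$ is
completely positive. Limits in a cut off parameter are taken as it tends to $0+$.

Define $\Lambda:B(K)\to B(H)$ by $(\Lambda(X)f)(x)=e^{-x}Xf(x)$, abbreviate
$I-\Lambda(I)$ to $I-\Lambda$, and let
$\fA(K)=(I-\Lambda)^{1/2}B(H)(I-\Lambda)^{1/2}$. A linear map
$\vartheta:\fA(K)\to\cA$ is a \emph{$b$-weight map} if
$B\mapsto\vartheta((I-\Lambda)^{1/2}B(I-\Lambda)^{1/2})$ is normal on $B(H)$. We
write $\vartheta\geq0$ if this normal map is completely positive. For $t>0$ let
$E_t$ be the projection onto the functions supported in $[t,\infty)$, and put
\[
\vartheta|_t(A)=\vartheta(E_tAE_t)\quad(A\in B(H)),\qquad
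\Lambda_t(X)=(I-E_t)\Lambda(X)\quad(X\in B(K)).
\]
We use the following three facts freely.

First, $\vartheta|_t(A)\to\vartheta(A)$ for $A\in\fA(K)$, by normality. Hence
$\vartheta\geq0$ if and only if all $\vartheta|_t\geq0$. Since the ranges of the
$\vartheta|_t$ are nested subspaces of the range of $\vartheta$, they equal it
for small $t$.

Second, $\Lambda_s$ is completely positive and
\begin{equation}\label{split}
\vartheta|_t\Lambda=\vartheta|_s\Lambda+\vartheta|_t\Lambda_s\qquad(t\leq s).
\end{equation}
So if $\vartheta\geq0$ then $\vartheta|_t\Lambda$ increases as $t$ decreases.

Third, each hermitian element of $\fA(K)$ lies between $-c(I-\Lambda)$ and
$c(I-\Lambda)$ for some $c$. So if $\vartheta\geq0$, then $\vartheta(I-\Lambda)$
vanishes only when $\vartheta=0$, and it is invertible when $\vartheta$ maps
onto $\cA$.

\begin{defn}
A $b$-weight map $\omega\geq0$ with values in $B(K)$ is a $q$-weight map over $K$
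if, for every $t>0$, the map $\iota+\omega|_t\Lambda$ is invertible and
\[
\pi_t=(\iota+\omega|_t\Lambda)^{-1}\omega|_t
\]
is a completely positive contraction. The family $\pi_t$ is its generalized
boundary representation. We call $\omega$ unital if $\omega(I-\Lambda)=I$, and of
index zero if $\pi_t(E_sAE_s)\to0$ as $t\to0+$ for all $s>0$ and $A\in B(H)$. Its
range rank is the dimension of its range. A $q$-weight map $\omega'$ is a
$q$-subordinate of $\omega$, written $\omega\geq_q\omega'$, if $\pi_t\geq\pi'_t$
for all $t>0$.
\end{defn}

Index zero clearly passes to $q$-subordinates. Since
$(\iota+\omega|_t\Lambda)^{-1}=\iota-\pi_t\Lambda$ and
$\|\pi_t\Lambda\|\leq e^{-t}$, we have
$\omega|_t=\sum_{n\geq0}(\pi_t\Lambda)^n\pi_t$. Therefore $\omega\geq_q\omega'$
implies $\omega\geq\omega'$. The series also gives $\omega(I-\Lambda)\leq I$,
which is sometimes included in the definition.

\begin{defn}
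Suppose $\omega_1$ and $\omega_2$ are $q$-weight maps over $K_1$ and $K_2$. A map
$\gamma$ is a $q$-corner from $\omega_1$ to $\omega_2$ if
\[
\Omega\begin{bmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{bmatrix}
=\begin{bmatrix}\omega_1(A_{11})&\gamma(A_{12})\\
\gamma(A_{21}^*)^*&\omega_2(A_{22})\end{bmatrix}
\]
is a $q$-weight map over $K_1\oplus K_2$. It is hyper maximal if $\Omega$ is the
only $q$-subordinate of $\Omega$ which acts block by block and has $\gamma$ as
its upper right block.
\end{defn}

The following theorem of Powers \cite{Pow03} is our only link with
$E_0$-semigroups. It is stated in terms of $q$-weight maps in
\cite[Section~2]{JMP12}.

\begin{thm}\label{powers}
Suppose $\omega_1$ and $\omega_2$ are unital $q$-weight maps and there is a hyper
maximal $q$-corner from $\omega_1$ to $\omega_2$. Then they induce cocycle
conjugate $E_0$-semigroups.
\end{thm}

\section{$Q$-pure $q$-weight maps}

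\begin{defn}
A $q$-weight map is $q$-pure if any two of its $q$-subordinates are comparable
in the order $\geq_q$.
\end{defn}

All our consequences of $q$-purity are drawn from the next lemma. Its idea is
that of \cite[Theorem 2.2]{JMP19}.

\begin{lem}\label{path}
Suppose $\omega$ is $q$-pure and $\omega^\lambda$, $\lambda\geq0$, are
$q$-subordinates of $\omega$ with $\omega^0=\omega$. Suppose
$\omega^\lambda(I-\Lambda)$ is continuous in $\lambda$ and tends to zero as
$\lambda\to\infty$. Then every non zero $q$-subordinate $\omega'$ of $\omega$ is
one of the $\omega^\lambda$.
\end{lem}
\begin{proof}
We have $0<\tr\omega'(I-\Lambda)\leq\tr\omega(I-\Lambda)$, so
$\tr\omega'(I-\Lambda)=\tr\omega^\lambda(I-\Lambda)$ for some $\lambda$. One of
the maps $\pm(\omega'-\omega^\lambda)$ is completely positive. Its value at
$I-\Lambda$ has trace zero, so the map is zero.
\end{proof}

\section{Completely positive and conditionally negative maps}

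We use Stinespring's theorem, the equality $\|\phi\|=\|\phi(1)\|$ for completely
positive maps, and the Schwarz inequality $\phi(a)^*\phi(a)\leq\phi(a^*a)$ for
completely positive contractions. For separable $H_1$ and $H_2$, a normal
completely positive map $\phi:B(H_1)\to B(H_2)$ can be written
$\phi(A)=W^*(A\otimes I)W$ with $W:H_2\to H_1\otimes H_3$, and one may take
$H_3=\ell^2$. For any such expression, Arveson's Radon--Nikodym theorem
\cite[Theorem 1.4.2]{Arv69} says that the maps $\phi'$ with $0\leq\phi'\leq\phi$
are exactly the maps $W^*(A\otimes T)W$ with $T\in B(H_3)$ and $0\leq T\leq I$.
Minimality is needed only for the uniqueness of $T$.

A hermitian linear map $\psi:\cA\to\cA$ is \emph{conditionally negative} if
\[
\sum_{i,k}b_i^*\psi(a_i^*a_k)b_k\leq0\qquad\text{whenever }a_i,b_i\in\cA
\text{ and }\sum_ia_ib_i=0,
\]
and \emph{conditionally zero} if $\psi$ and $-\psi$ both are. The maps
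$a\mapsto Qa+aQ^*$ with $Q\in\cA$ are conditionally zero. The conditionally
negative maps form a closed convex cone, which is stable under subtracting
completely positive maps and under multiplying by positive central elements.
Taking $(a_1,b_1)=(a,1)$ and $(a_2,b_2)=(1,-a)$ shows that a conditionally
negative map satisfies
\begin{equation}\label{diss}
\partial\psi(a):=\psi(a^*a)-\psi(a^*)a-a^*\psi(a)+a^*\psi(1)a\leq0 .
\end{equation}
This expression is Lindblad's dissipation function \cite{Lin}.

We quote two classical results. By a theorem of Evans and Lewis \cite{EL}, if
$\psi$ is conditionally negative then $e^{-x\psi}$ is completely positive for
$x\geq0$. By the theorem of Gorini, Kossakowski, Sudarshan \cite{GKS} and
Lindblad \cite{Lin}, a conditionally negative map of $M_q$ has the form
\begin{equation}\label{gksl}
\psi(a)=Qa+aQ^*-\beta(a)\qquad\text{with }Q\in M_q\text{ and }\beta\geq0.
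\end{equation}
(One reduces to the usual case $\psi(1)=0$ by subtracting
$\frac12(\psi(1)a+a\psi(1))$.) The three lemmas below are standard, and versions
of them appear in \cite{JMP19}. We include their proofs.

\begin{lem}\label{inverse}
Suppose $Z:\cA\to\cA$ is conditionally negative and $Z(1)$ is positive and
invertible. Then $Z$ is invertible and $Z^{-1}\geq0$. If $Z'\geq Z$ is also
conditionally negative, then $Z^{-1}\geq Z'^{-1}\geq0$.
\end{lem}
\begin{proof}
Choose $\epsilon>0$ with $Z(1)\geq\epsilon1$. The derivative of
$e^{\epsilon x}e^{-xZ}(1)$ is $-e^{\epsilon x}e^{-xZ}(Z(1)-\epsilon1)\leq0$. Hence
$\|e^{-xZ}\|\leq e^{-\epsilon x}$ and $Z^{-1}=\int_0^\infty e^{-xZ}\,dx\geq0$. The
same applies to $Z'$, and $Z^{-1}-Z'^{-1}=Z^{-1}(Z'-Z)Z'^{-1}\geq0$.
\end{proof}

\begin{lem}\label{central}
Suppose $\chi:\cA\to\cA$ is completely positive and conditionally negative. Then
$\chi$ is multiplication by a positive central element.
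\end{lem}
\begin{proof}
Represent $\cA$ faithfully and unitally, and write $\chi(a)=W^*\sigma(a)W$ with
$\sigma$ a unital representation. Then
$(\sigma(a)W-Wa)^*(\sigma(a)W-Wa)=\partial\chi(a)\leq0$, so $\sigma(a)W=Wa$. Thus
$\chi(a)=\chi(1)a$, and taking adjoints gives $\chi(a)=a\chi(1)$.
\end{proof}

The last lemma is the finite dimensional case of a theorem of Choi and Effros
\cite{CE}.

\begin{lem}\label{ce}
Suppose $L$ is a non zero completely positive contractive idempotent map of $B(K)$
with range $\cL$. Then there are a finite dimensional $C^*$-algebra $\cA$ and
completely positive contractions
\begin{equation}\label{jr}
j:\cA\to B(K),\quad r:B(K)\to\cA\qquad\text{with}\qquad rj=\iota,\quad j(\cA)=\cL.
\end{equation}
\end{lem}
\begin{proof}
Let $F$ be the support projection of the functional $\tr L$. Then $L(X)=L(FXF)$,
and $L$ annihilates no non zero positive element of $FB(K)F$. Put $r(X)=FL(X)F$.
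Then $Lr=L$ and $rL=r=r^2$. Since $L(I-L(I))=0$ we have $r(I)=F$. Let $\cA$ be the
range of $r$. For $a\in\cA$ the element $r(a^*a)-a^*a$ of $FB(K)F$ is positive and
is annihilated by $L$, so $a^*a\in\cA$. By polarization $\cA$ is a $*$-algebra
with unit $F$. Let $j$ be the restriction of $L$ to $\cA$.
\end{proof}

\section{Index zero $q$-weight maps of arbitrary range}

We first describe a way of building $q$-weight maps and $q$-subordinates. We then
show that it produces every non zero $q$-weight map of index zero.

\begin{defn}\label{triple}
Suppose $j:\cA\to B(K)$ is a completely positive contraction, $\psi:\cA\to\cA$ is
hermitian, and $\vartheta\geq0$ is a $b$-weight map from $\fA(K)$ to $\cA$. Put
\[
Z_t=\psi+\vartheta|_t\Lambda j .
\]
The triple $(j,\psi,\vartheta)$ is admissible if $\psi(1)$ is positive and
invertible and, for every $t>0$,
\begin{equation}\label{adm}
Z_t\text{ is conditionally negative}\qquad\text{and}\qquad
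Z_t(1)\geq\vartheta|_t(I).
\end{equation}
An admissible triple is reduced if $j$ is injective and, for small $t$, there are
positive invertible central elements $w_t\in\cA$ such that
\begin{equation}\label{red}
w_t^{-1}\to0\qquad\text{and}\qquad w_t^{-1}\vartheta|_t\Lambda j\to\iota .
\end{equation}
\end{defn}

Note that \eqref{red} gives $w_t^{-1}Z_t\to\iota$ and forces $\vartheta$ to map
onto $\cA$. The inequality in \eqref{adm} reads
$\psi(1)\geq\vartheta|_t(I-\Lambda j(1))$ and implies
$\psi(1)\geq\vartheta(I-\Lambda)$. So the requirement on $\psi(1)$ is automatic
when \eqref{adm} and \eqref{red} hold.

\begin{lem}\label{build}
Suppose $(j,\psi,\vartheta)$ is admissible. Then $\omega=j\psi^{-1}\vartheta$ is a
$q$-weight map with $\pi_t=jZ_t^{-1}\vartheta|_t$. If the triple is reduced, then
$\omega$ has index zero and range $j(\cA)$.
\end{lem}
\begin{proof}
Since $\psi\leq Z_t$, the map $\psi$ is conditionally negative. By
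Lemma~\ref{inverse}, $\psi$ and $Z_t$ have completely positive inverses. In
particular $\omega\geq0$. With $\sigma=\psi^{-1}\vartheta|_t\Lambda$, the map
$\iota+\omega|_t\Lambda=\iota+j\sigma$ is invertible because
$\iota+\sigma j=\psi^{-1}Z_t$ is. From
$(\iota+\omega|_t\Lambda)j=j\psi^{-1}Z_t$ we get
$\pi_t=jZ_t^{-1}\vartheta|_t\geq0$, and $\pi_t(I)\leq j(1)\leq I$ by \eqref{adm}.
If the triple is reduced then $Z_t^{-1}\to0$ and $\vartheta$ is onto, which gives
the last statement.
\end{proof}

We say that the triple \emph{represents} $\omega$.

\begin{lem}\label{sub}
Suppose the admissible triple $(j,\psi,\vartheta)$ represents $\omega$. Then each
of the following triples is admissible and represents a $q$-subordinate of
$\omega$.
\begin{enumerate}[(i)]
\item The triple $(j,\psi+\beta,\vartheta)$, where $\beta\geq0$ and every
$Z_t+\beta$ is conditionally negative.
\item The triple $(j',\psi+D,\vartheta')$, where $0\leq j'\leq j$,
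$0\leq\vartheta'\leq\vartheta$, the maps
$D_t=\vartheta|_t\Lambda j-\vartheta'|_t\Lambda j'$ are uniformly bounded, and
$D=\lim D_t$.
\end{enumerate}
\end{lem}
\begin{proof}
Call the new triple $(j',\psi',\vartheta')$. We claim that $\psi'\geq\psi$, that
$Z_t'\geq Z_t$, and that $Z_t'$ is conditionally negative. In case (i) this is the
hypothesis. In case (ii) the maps
\[
D_t=\vartheta|_t\Lambda(j-j')+(\vartheta-\vartheta')|_t\Lambda j'
\]
are completely positive and increase as $t$ decreases. So $D\geq0$ exists and
$Z'_t=Z_t+D-D_t\geq Z_t$. For $s\leq t$ we have
$Z'_t-(D-D_s)\leq Z'_s-(D-D_s)=Z_s$, so $Z'_t-(D-D_s)$ is conditionally negative.
Letting $s\to0+$ proves the claim.

Now $Z'_t(1)\geq Z_t(1)\geq\vartheta'|_t(I)$, so the new triple is admissible, and
$j'Z_t'^{-1}\vartheta'|_t\leq jZ_t^{-1}\vartheta|_t$ by Lemma~\ref{inverse}.
\end{proof}

In particular, by (i), the maps
\begin{equation}\label{chain}
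\omega^\lambda=j(\psi+\lambda\iota)^{-1}\vartheta\qquad(\lambda\geq0)
\end{equation}
are $q$-subordinates of $\omega$, and $\omega^\lambda\geq_q\omega^{\lambda'}$ for
$\lambda\leq\lambda'$.

\begin{thm}\label{normal}
Suppose $\omega$ is a non zero $q$-weight map of index zero over $K$ with range
$\cL$. Then every limit point of $\pi_t\Lambda$ is a completely positive
contractive idempotent with range $\cL$, so there exist $\cA$, $j$ and $r$ as in
\eqref{jr}. For every choice of completely positive contractions satisfying
\eqref{jr}, there is a reduced triple $(j,\psi,\vartheta)$ which represents
$\omega$.
\end{thm}
\begin{proof}
The map $\iota+\omega|_t\Lambda$ leaves $\cL$ invariant, hence so does its inverse
$N_t=\iota-\pi_t\Lambda$. Thus $\pi_t=N_t\omega|_t$ takes values in $\cL$. For
$t\leq s$ we have $N_t\omega|_s(A)=\pi_t(E_sAE_s)\to0$, so $N_t\to0$ on $\cL$. A
limit point of $\pi_t\Lambda$ therefore takes values in $\cL$ and fixes $\cL$
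pointwise. This proves the first statement.

Now fix $j$ and $r$, and note that $jr$ is the identity on $\cL$. Put
\[
\phi_t=r\omega|_t\Lambda j,\qquad n_t=rN_tj=(\iota+\phi_t)^{-1}.
\]
Then $n_t\to0$ and $r\pi_t=n_tr\omega|_t$. For $t\leq s$ we obtain, using
\eqref{split},
\begin{equation}\label{key}
n_tr\omega|_s=r\pi_t|_s,\qquad n_t(\iota+\phi_s)=\iota-r\pi_t\Lambda_sj .
\end{equation}
The first of these maps is completely positive and the second is conditionally
negative. Since $E_s+\Lambda_sj(1)\leq I$ and $r\pi_t(I)\leq1$, we also have
\begin{equation}\label{key2}
n_t(\iota+\phi_s)(1)\geq n_tr\omega|_s(I).
\end{equation}

Let $e_i$ be the minimal central projections of $\cA$. Let $\psi$ be a limit point
of the bounded family of maps
\[
\sum_i\frac{e_in_t}{\|e_in_t\|},
\]
so that $\|e_i\psi\|=1$ for each $i$. Put $\vartheta=\psi r\omega$. Then
$Z_s=\psi(\iota+\phi_s)$. The three properties found in \eqref{key} and
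\eqref{key2} survive multiplication by positive central elements and passage to
the limit. Hence $\vartheta|_s\geq0$ for all $s$, and \eqref{adm} holds.

Next we prove \eqref{red}. From $\psi=Z_sn_s$ we get
$\|e_iZ_s\|\geq\|n_s\|^{-1}\to\infty$. So $w_s=\sum_i\|e_iZ_s\|e_i$ satisfies
$w_s^{-1}\to0$. Let $\chi$ be any limit point of the bounded family
\[
w_s^{-1}Z_s=w_s^{-1}\psi+w_s^{-1}\vartheta|_s\Lambda j .
\]
The left side shows that $\chi$ is conditionally negative, with $\|e_i\chi\|=1$ for
each $i$. The right side shows that $\chi$ is completely positive. By
Lemma~\ref{central}, $\chi=\iota$. This proves \eqref{red}, so the triple is
reduced. In particular $Z_s=\psi(\iota+\phi_s)$ is invertible for small $s$.
Hence $\psi$ is invertible, and $j\psi^{-1}\vartheta=jr\omega=\omega$.
\end{proof}

\begin{thm}\label{factor}
Suppose a $q$-pure $q$-weight map $\omega$ is represented by a reduced triple
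$(j,\psi,\vartheta)$. Then its non zero $q$-subordinates are the maps
$\omega^\lambda$ of \eqref{chain}, and $\cA$ is a full matrix algebra.
\end{thm}
\begin{proof}
The first statement is Lemma~\ref{path}. Let $e$ be a central projection of $\cA$.
The map $\beta(a)=ea$ is completely positive and conditionally zero. By
Lemma~\ref{sub}(i) and the first statement,
$j(\psi+\beta)^{-1}\vartheta=j(\psi+\lambda\iota)^{-1}\vartheta$ for some
$\lambda$. Since $j$ is injective and $\vartheta$ is onto, $e=\lambda1$.
\end{proof}

\section{The factor case}

From now on $\cA=M_q$, so the $w_t$ are numbers. Let $\cH_+(K)$ be the space of
measurable functions $f:(0,\infty)\to K\otimes\ell^2$ with
$\int(1-e^{-x})\|f(x)\|^2dx<\infty$. Operators on $K$ and operators on $\ell^2$
act on it pointwise and commute with one another. Given a linear map
$V:\C^q\to\cH_+(K)$, let $W=(I-\Lambda)^{1/2}V:\C^q\to H\otimes\ell^2$ and define
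\[
V^*AV=W^*(B\otimes I)W\qquad\text{for}\qquad
A=(I-\Lambda)^{1/2}B(I-\Lambda)^{1/2}.
\]
By Section~3, every $b$-weight map $\vartheta\geq0$ into $M_q$ has the form
$\vartheta(A)=V^*AV$. The maps between $0$ and $\vartheta$ are then the maps
$A\mapsto(CV)^*A(CV)$ with $C$ a contraction on $\ell^2$.

Put $V_t=E_t\Lambda(I)^{1/2}V$. This is an operator from $\C^q$ to
$H\otimes\ell^2$, and
\[
\vartheta|_t\Lambda(X)=V_t^*XV_t\qquad(X\in B(K)).
\]
We call $V$ \emph{square integrable} if its range lies in $H\otimes\ell^2$. Since
$1=(1-e^{-x})+e^{-x}$, this holds if and only if $\sup_t\|V_t\|<\infty$. We use the
same notation for any map into $\cH_+(K)$, and regard vectors as maps defined
on $\C$.

\begin{lem}\label{ideal}
Suppose $(j,\psi,\vartheta)$ is a reduced triple with $\cA=M_q$ and
$\vartheta(A)=V^*AV$. Then $j(a)V-Va$ is square integrable for all $a\in M_q$.
There is a non zero projection $P\in B(K)$ such that, for $X\in B(K)$,
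\begin{equation}\label{P}
XV\text{ is square integrable}\iff XP=0 .
\end{equation}
It commutes with $j(M_q)$, and $a\mapsto Pj(a)$ is a $*$-homomorphism with
$Pj(1)=P$.
\end{lem}
\begin{proof}
By \eqref{adm},
\[
V_t^*(I-j(1))V_t\leq\vartheta|_t(I-\Lambda j(1))\leq\psi(1).
\]
Let $\Delta(a)=j(a^*a)-j(a)^*j(a)\geq0$. Expanding the left side below, and then
applying \eqref{diss} to $Z_t$, gives
\begin{align*}
(j(a)V_t-V_ta)^*(j(a)V_t-V_ta)+V_t^*\Delta(a)V_t
&=\partial(\vartheta|_t\Lambda j)(a)+a^*V_t^*(I-j(1))V_ta\\
&\leq-\partial\psi(a)+a^*\psi(1)a .
\end{align*}
These bounds do not depend on $t$. Hence $(I-j(1))^{1/2}V$, $j(a)V-Va$ and
$\Delta(a)^{1/2}V$ are square integrable.

The $X$ for which $XV$ is square integrable form a left ideal of $B(K)$, so
\eqref{P} holds for some projection $P$. By \eqref{red}, $V$ is not square
integrable, so $P\neq0$. The map
\[
(I-P)j(a)V=(I-P)Va+(I-P)(j(a)V-Va)
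\]
is square integrable, so $(I-P)j(a)P=0$ for all $a$. As $j(M_q)$ is self-adjoint,
$P$ commutes with it. Finally \eqref{P} gives $(I-j(1))P=0$ and $\Delta(a)P=0$,
and polarizing the last identity shows that $Pj$ is multiplicative.
\end{proof}

We now introduce the form that the $q$-pure maps will turn out to have.

\begin{defn}\label{standard}
Suppose $K=(\C^q\otimes\C^m)\oplus K_0$ with $q,m\geq1$, and
$j(a)=(a\otimes I)\oplus0$. Suppose $g\in\cH_+(\C^m)$, $h:\C^q\to\cH_+(K)$ is
square integrable, and $Q\in M_q$. Put $G\xi=\xi\otimes g$, $V=G+h$, and
\[
\vartheta(A)=V^*AV,\qquad R(a)=h^*\Lambda(j(a))h,\qquad\psi(a)=Qa+aQ^*-R(a).
\]
We call $(j,\psi,\vartheta)$ a standard triple, with data $(g,h,Q)$, if the
following hold.
\begin{enumerate}[(a)]
\item $\psi(1)\geq\vartheta|_t(I-\Lambda j(1))$ for all $t>0$.
\item If $C\in B(\ell^2)$ and $Cg$ is square integrable, then $Cg=0$ and $Ch=0$.
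\item If $X\in M_m$ and $Xg$ is square integrable, then $X=0$.
\end{enumerate}
\end{defn}

Whenever $j$ and $V$ have this form we have $j(a)G=Ga$, and therefore
\begin{equation}\label{expand}
\vartheta|_t\Lambda j(a)=\|g_t\|^2a+Y_ta+aY_t^*+h_t^*j(a)h_t,
\qquad Y_t=h_t^*G_t .
\end{equation}
The sum of the first three terms is conditionally zero, and the last term
increases to $R$ as a completely positive map. So for any hermitian map $\chi$ of
$M_q$,
\begin{equation}\label{test}
\text{all }\chi+\vartheta|_t\Lambda j\text{ are conditionally negative}
\iff\chi+R\text{ is conditionally negative}.
\end{equation}
It follows that a standard triple is reduced. Indeed, \eqref{adm} follows from
\eqref{test} and (a). By (c) we have $w_t=\|g_t\|^2\to\infty$, and since
$\|Y_t\|\leq\|h\|w_t^{1/2}$, formula \eqref{expand} gives \eqref{red}.

\begin{thm}\label{necessary}
Suppose $\omega$ is a non zero $q$-pure $q$-weight map of index zero over $K$. Then
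$\omega$ is represented by a standard triple.
\end{thm}
\begin{proof}
By Theorems~\ref{normal} and~\ref{factor}, $\omega$ is represented by a reduced
triple $(j,\psi,\vartheta)$ with $\cA=M_q$, and every non zero $q$-subordinate is
some $\omega^\lambda$. In particular they all have range $\cL=j(M_q)$. Take $V$ and
$P$ as in Lemma~\ref{ideal}. We apply Lemma~\ref{sub} three times.

First take $j'=Pj$ and $\vartheta'=\vartheta$. We have $0\leq j'\leq j$ because $P$
commutes with $\cL$, and $D_t(1)\leq V_t^*(I-P)V_t$ is bounded by \eqref{P}.
Lemma~\ref{sub}(ii) gives a $q$-subordinate with range $P\cL\neq0$. Hence
$P\cL=\cL$, so $j=Pj$ is a $*$-homomorphism and $j(1)=P$. We may therefore write
$K$ and $j$ as in Definition~\ref{standard}. Average over the unitary group of
$M_q$, setting
\[
G=\int j(u)Vu^*\,du,\qquad h=V-G=-\int(j(u)V-Vu)u^*\,du .
\]
The integrands lie in finite dimensional spaces, so $h$ is square integrable by
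Lemma~\ref{ideal}. Invariance of Haar measure gives $j(a)G=Ga$, which means that
$G\xi=\xi\otimes g$ for some $g\in\cH_+(\C^m)$. If $X\in M_m$ and $Xg$ is square
integrable, then so is $((I\otimes X)\oplus0)V$, and \eqref{P} gives $X=0$. This is
(c), while (a) is part of \eqref{adm}.

Second, $\psi+R$ is conditionally negative by \eqref{test}. By \eqref{gksl} we can
write $(\psi+R)(a)=Qa+aQ^*-\beta(a)$ with $\beta\geq0$. By \eqref{test} again, every
$Z_t+\beta$ is conditionally negative. Lemma~\ref{sub}(i) shows that
$j(\psi+\beta)^{-1}\vartheta$ is some $\omega^\lambda$, so $\beta=\lambda\iota$.
After replacing $Q$ by $Q-\frac\lambda2 1$, the map $\psi$ has the required form.

Third, suppose $C\in B(\ell^2)$ and $Cg$ is square integrable. We may assume
$\|C\|\leq1$. Take $j'=j$ and $\vartheta'(A)=\vartheta(A)-(CV)^*A(CV)$. Since $CV$
is square integrable the $D_t$ are bounded, and so
$w_t^{-1}\vartheta'|_t\Lambda j\to\iota$. In particular $\vartheta'\neq0$. By
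Lemma~\ref{sub}(ii),
\[
(\psi+D)^{-1}\vartheta'=(\psi+\lambda\iota)^{-1}\vartheta
\]
for some $\lambda$. Cut off at $t$, compose with $w_t^{-1}\Lambda j$ and let
$t\to0+$. We get $(\psi+D)^{-1}=(\psi+\lambda\iota)^{-1}$. Hence
$\vartheta'=\vartheta$, that is, $CV=0$. The integral defining $G$ then gives
$CG=0$, so $Cg=0$ and $Ch=0$. This is (b).
\end{proof}

In the converse we compare two normalizations through their ratio, as is done in
\cite[Theorem 4.9]{JMP19}.

\begin{thm}\label{sufficient}
Suppose $\omega$ is represented by a standard triple $(j,\psi,\vartheta)$. Then its
non zero $q$-subordinates are the maps $\omega^\lambda$ of \eqref{chain}. In
particular $\omega$ is a $q$-pure $q$-weight map of index zero.
\end{thm}
\begin{proof}
By Lemma~\ref{build}, $\omega$ has index zero and range $j(M_q)$. Let $\omega'$ be a
non zero $q$-subordinate. Along a suitable sequence $\pi_t\Lambda\to L$ and
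$\pi'_t\Lambda\to L'$. By Theorem~\ref{normal} these are idempotents onto the ranges
of $\omega$ and $\omega'$, and $L\geq L'$. The completely positive map $L'(L-L')$
takes the value $L'(L(I)-I)\leq0$ at $I$, so it vanishes and $L'L=L'$. Hence
$j'=L'j$ maps $M_q$ onto the range of $\omega'$. Since $0\leq j'\leq Lj=j$, the
Radon--Nikodym theorem gives
\[
j'(a)=(a\otimes T)\oplus0\qquad\text{with }0\leq T\leq I .
\]
As $L(I)$ is a positive contraction in $j(M_q)$, we have $L'(I)=L'L(I)\leq j'(1)$.
Thus $\|T\|\geq\|L'\|\geq1$, and $Tv=v$ for some unit vector $v$. Put
$S\xi=\xi\otimes v$ and $r(X)=S^*XS$. Then $rj=rj'=\iota$. By Theorem~\ref{normal},
$\omega'$ is represented by a reduced triple $(j',\psi',\vartheta')$.

By Lemma~\ref{build}, $r\pi_t=Z_t^{-1}\vartheta|_t$ and
$r\pi'_t=Z_t'^{-1}\vartheta'|_t$. For $t\leq s$, the inequalities
$\pi'_t\leq\pi_t$ and $j'\leq j$ together with \eqref{split} give
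\[
Z_t'^{-1}\vartheta'|_s\leq Z_t^{-1}\vartheta|_s,\qquad
Z_t'^{-1}Z'_s=\iota-r\pi'_t\Lambda_sj'\geq\iota-r\pi_t\Lambda_sj=Z_t^{-1}Z_s .
\]
Multiply both by $w_t$, and recall that $w_tZ_t^{-1}\to\iota$ and
$w'_tZ_t'^{-1}\to\iota$. The first inequality, for an $s$ with $\vartheta'|_s\neq0$,
shows that $w_t/w'_t$ stays bounded as $t\to0+$. If $\kappa$ is a limit point of
this ratio, then $\kappa\vartheta'\leq\vartheta$ and $\kappa Z'_s\geq Z_s$ for all
$s$. The latter forces $\kappa>0$. Multiplying $\psi'$ and $\vartheta'$ by $\kappa$
does not change $\omega'$, so we may assume $\kappa=1$. Then
$(\vartheta-\vartheta')(A)=(CV)^*A(CV)$ for a contraction $C$ on $\ell^2$, and
$Z'_s\geq Z_s$ becomes
\[
\psi'-\psi\geq\vartheta|_s\Lambda(j-j')+(\vartheta-\vartheta')|_s\Lambda j'
\qquad(s>0).
\]
Both terms on the right are completely positive, so both are bounded in $s$.
Evaluating the first at $1$ shows that $(I-T)^{1/2}g$ is square integrable. By (c),
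$T=I$ and $j'=j$. Evaluating the second at $1$ now shows that $j(1)CV$, and hence
$Cg$, is square integrable. By (b), $CV=0$ and $\vartheta'=\vartheta$.

Finally, $\psi'+R$ is conditionally negative by \eqref{test}, and $\psi+R$ is
conditionally zero. So $\psi'-\psi$ is conditionally negative as well as completely
positive. By Lemma~\ref{central} it equals $\lambda\iota$ with $\lambda\geq0$, and
$\omega'=\omega^\lambda$.
\end{proof}

Theorems~\ref{necessary} and~\ref{sufficient} together give the description of the
$q$-pure maps in \cite[Theorems 6.5 and 6.6]{JMP19}. The vectors called $g_k$ and
$h_{ik}$ there are the coordinates of $g$ and $h$, and (b) and (c) are the two
conditions of Theorem~6.6 of that paper. The map represented by a standard triple
is unital exactly when $K_0=0$ and $\psi(1)=\vartheta(I-\Lambda)$.

We come to the main theorem, which contains \cite[Theorem 6.7]{JMP19}. The corner is
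the one used there.

\begin{thm}\label{main}
Suppose $\omega$ is a non zero $q$-pure $q$-weight map of index zero over $\C^p$.
Then its range is a factor of type~I$_q$, for some $q$, under the operator product.
Let $m$ be the rank of a minimal projection of this factor. There is a hyper maximal
$q$-corner from $\omega$ to a unital $q$-pure $q$-weight map $\eta$ over $\C^m$ of
index zero and range rank one. If $\omega$ is unital, then $p=qm$ and $\omega$ and
$\eta$ induce cocycle conjugate $E_0$-semigroups.
\end{thm}
\begin{proof}
By Theorem~\ref{necessary}, $\omega$ is represented by a standard triple with data
$(g,h,Q)$ over $K=\C^p=(\C^q\otimes\C^m)\oplus K_0$. Its range is the factor
$j(M_q)$. Let $c=g^*(I-\Lambda)g>0$. The data $(g,0,c/2)$, with $1$ in place of
$q$, define a standard triple over $\C^m$. It represents
\[
\eta(A)=c^{-1}(g^*Ag)\,I\qquad(A\in\fA(\C^m)).
\]
This map is unital and has range rank one. It is $q$-pure of index zero by
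Theorem~\ref{sufficient}.

Over $K\oplus\C^m=(\C^{q+1}\otimes\C^m)\oplus K_0$, form the triple
$(\tilde j,\tilde\psi,\tilde\vartheta)$ from the data
\[
(g,\;h\oplus0,\;Q\oplus c/2),
\]
with $q+1$ in place of $q$. The operators $h\oplus0$, $Q\oplus c/2$ and
$\tilde V=V\oplus g$ are block diagonal for the decompositions $\C^q\oplus\C$ and
$K\oplus\C^m$. Hence $\tilde j$, $\tilde\psi$ and $\tilde\vartheta$ act block by
block, and their diagonal blocks are the triples of $\omega$ and $\eta$. Condition
(a) for the new triple is the direct sum of the conditions (a) for those two, and
(b) and (c) are unchanged. So the new triple is standard. The $q$-weight map
$\Omega=\tilde j\tilde\psi^{-1}\tilde\vartheta$ acts block by block with diagonal
blocks $\omega$ and $\eta$. Its upper right block $\gamma$ is thus a $q$-corner from
$\omega$ to $\eta$.

Since $\tilde\vartheta$ is onto, there is an $A$ in the upper right block with
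$b=\tilde\vartheta(A)\neq0$. Suppose a $q$-subordinate $\Omega'$ of $\Omega$ acts
block by block and has upper right block $\gamma$. Then $\Omega'(A)=\Omega(A)\neq0$.
By Theorem~\ref{sufficient}, $\Omega'=\Omega^\lambda$ for some $\lambda\geq0$, and so
\[
(\tilde\psi+\lambda\iota)^{-1}(b)=\tilde\psi^{-1}(b).
\]
Applying $\tilde\psi+\lambda\iota$ gives $\lambda\tilde\psi^{-1}(b)=0$. Hence
$\lambda=0$ and $\Omega'=\Omega$, so $\gamma$ is hyper maximal.

If $\omega$ is unital then $I\in j(M_q)$, so $K_0=0$ and $p=qm$. Cocycle conjugacy
follows from Theorem~\ref{powers}.
\end{proof}

As in \cite{JMP19}, this reduces the classification of the unital $q$-pure
$q$-weight maps of index zero over finite dimensional spaces to range rank one,
where cocycle conjugacy was decided in \cite{JMP12}. Finite dimension is essential
to our proof of Theorem~\ref{normal}, where it guarantees that maps of norm one
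have a limit point of norm one. The argument does not settle the infinite
dimensional question raised in \cite{JMP19}.

\end{document}
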